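# A sum-of-squares proof of higher-order identification for structural VARMA models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velasco (arXiv:2009.04428) identifies non-Gaussian structural VARMA models, possibly noninvertible or noncausal, through the $L^2$ distance between spectra of order three or four. We prove his main identification theorem by completing one square. The proof treats all orders $k\ge3$, root flips and static rotations together, and gives an explicit constant. We also show that the printed statement needs a correction for time delays, and we determine exactly when it holds without that correction. Short proofs of the paper's other identification results follow.

## 1. Setting and statement

We write [V] for the arXiv version of Velasco's paper. All theorem numbers and comments refer to that version, not to the later journal version. We take its main theorem to be Theorem 4, which combines dynamic and static identification. We also prove its Theorems 1, 2, 3 and 5 and Corollaries 1 and 2. The sampling theory in its Theorems 6–9 is not treated.

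Throughout, $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, and a prime denotes transposition. Fix $d\ge1$ and $k\ge3$.

**Filters.** An *all-pass filter* is a series $A(z)=\sum_{n\in\mathbb Z}A_nz^n$ of real $d\times d$ matrices, with $\sum_n|A_n|<\infty$, that is unitary for $|z|=1$. Complex coefficients are covered in Section 8. This class includes the Blaschke matrices of [V], which are finite products of orthogonal matrices and factors

$$\operatorname{diag}(g_a(z),1,\dots,1),\qquad g_a(z)=\frac{z-a}{1-\bar az},\qquad |a|\ne1.$$

Averaging $AA^*=A^*A=I$ over the circle gives

$$\sum_nA_nA_n'=\sum_nA_n'A_n=I.\tag{1}$$

We use the norm $\|A\|^2=\sum_n|A_n|^2$. The quantity written $\|A\|_{L^2}$ in [V] is $2\pi\|A\|^2$, which makes no difference to the $\epsilon$–$\nu$ statements below.

**The loss.** Let $Y_t=\Psi(L)\varepsilon_t$. The shocks $\varepsilon_t$ are standardized, stationary and serially independent up to order $k$, with $k$th cumulant tensor $\kappa^0$. The transfer function $\Psi$ is continuous and invertible on the unit circle. These properties follow from Assumptions 1($k$) and 4 of [V].

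Let $\mathbb E$ denote the average over independent uniform points $z_1,\dots,z_{k-1}$ of the circle, with $z_k=(z_1\cdots z_{k-1})^{-1}$. Put $A^{[k]}=A(z_1)\otimes\cdots\otimes A(z_k)$. The loss in [V] is the squared $L^2$ distance between the $k$th order spectra of the models $(\Psi A,\kappa)$ and $(\Psi,\kappa^0)$:

$$\mathcal L(A,\kappa)=(2\pi)^{1-k}\,\mathbb E\,\big|\Psi^{[k]}\big(A^{[k]}\kappa-\kappa^0\big)\big|^2 .$$

The singular values of $\Psi$ on the circle lie in some interval $[\eta,H]$ with $\eta>0$. With $\gamma=(2\pi)^{1-k}\eta^{2k}$ and $\Gamma=(2\pi)^{1-k}H^{2k}$, we therefore have

$$\gamma D\le\mathcal L\le\Gamma D,\qquad\text{where}\quad D(A,\kappa)=\mathbb E\,\big|A^{[k]}\kappa-\kappa^0\big|^2.\tag{2}$$

When the components of the shocks are independent up to order $k$, the tensors are diagonal:

$$\kappa^0=\sum_i\beta_i\,e_i^{\otimes k},\qquad \kappa=\kappa(\alpha)=\sum_j\alpha_j\,e_j^{\otimes k}.$$

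We then write $\mathcal L(A,\alpha)$ and $D(A,\alpha)$. Assumption 3($k$) of [V] adds that every $\beta_i$ is nonzero.

**Relabellings.** A *relabelling* is a filter $U$ whose $i$th row has the single nonzero entry $s_iz^{n_i}$, in column $\pi(i)$. Here $\pi$ is a permutation, $s_i=\pm1$ and $n_i\in\mathbb Z$. Define $\beta^U$ by $\beta^U_{\pi(i)}=s_i^k\beta_i$.

Since $z_1\cdots z_k=1$, we have $U^{[k]}\kappa(\beta^U)=\kappa^0$, so $\mathcal L(U,\beta^U)=0$. The constant relabellings are the signed permutation matrices $P$. In the notation of [V], $\beta^P$ is $P'\beta$ for $k=3$ and $P^{+\prime}\beta$ for $k=4$.

**Theorem A.** *Suppose $m=\min_i|\beta_i|>0$. Let $A$ be all-pass, let $\alpha\in\mathbb R^d$, and put $D=D(A,\alpha)$. If $D<m^2/2$, then some relabelling $U$ satisfies*

$$m^2\|A-U\|^2\le2D\qquad\text{and}\qquad|\alpha-\beta^U|^2\le2D.\tag{3}$$

*Consequently, if $\|A-U\|+|\alpha-\beta^U|\ge\nu>0$ for every relabelling $U$, then*

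$$\mathcal L(A,\alpha)\ \ge\ \frac{\gamma m^2}{2}\,\min\Big\{1,\frac{\nu^2}{(1+m)^2}\Big\}.\tag{4}$$

Theorem 4 of [V] asserts (4) for $k=3,4$ and Blaschke matrices, with an unspecified $\epsilon>0$ on the right and with only constant relabellings. Omitting the delays makes that statement false. Section 4 shows that Theorem A gives the printed conclusion on every family of filters for which it is true.

## 2. Previous work and what is new

**Qualitative uniqueness is classical.** Chan and Ho [2] and Chan, Ho and Tong [3] study uniqueness of non-Gaussian multivariate linear representations, for independent and for dependent components. Gouriéroux, Monfort and Renne [7] apply these results to structural VARMA models.

The simplest earlier argument I know for independent components is the *contrast* argument of blind deconvolution. It goes back to Donoho [6] and Shalvi and Weinstein [9] for one channel, and to Comon [4, 5] for several. One expresses the marginal cumulants of a filtered sequence through $k$th powers of the filter coefficients. One then bounds these powers by squares and examines the case of equality. Cumulant matching is treated as a contrast in [11], and frequency-domain contrasts are converted to the time domain in [12].

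The comparison of $k$th powers with squares also underlies our proof. For one fixed filter, the contrast argument is already short.

**The uniform statement needs more.** An equality case does not give a uniform lower bound, because the all-pass filters do not form a compact set.

The proof in [V] has two parts. Nonconstant filters are handled through their Blaschke factorization, and constant ones through entrywise equations for $d^2\times d$ and $d^2\times d^2$ arrays. Each part is done separately for $k=3$ and $k=4$. Theorem 4 is then deduced by combining these pointwise results, with no argument for uniformity.

For constant filters, stability also follows from the perturbation theory of orthogonally decomposable tensors of Auddy and Yuan [1]. That theory works in the tensor spectral norm, in finite dimension, and requires a substantially longer argument.

**What is new.** To my knowledge, the following are new.

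1. The proof of the uniform theorem from the exact identity (6) below. The identity replaces the contrast inequality, its equality analysis and a separate stability argument. We use no factorization, compactness argument, functional equation or outside uniqueness theorem.
2. The bounds (3) and (4), which have no explicit dependence on $d$ and none on the degree or poles of $A$.
3. The exact range of validity of the printed theorem (Section 4).
4. An explicit bound for dependent components at every order $k\ge3$ (Section 6). The corresponding result of [V] is qualitative and limited to $k=3$.

For $k=2$ and constant $A$, identity (6) is the first step in the proof of the Hoffman–Wielandt inequality [8], from which I take the weighting by squared entries.

## 3. Proof of Theorem A

**Step 1: complete the square.** The mean $\mathbb E\,z_1^{n_1}\cdots z_k^{n_k}$ is $1$ if $n_1=\dots=n_k$, and $0$ otherwise. Hence $\mathbb E A^{[k]}=\sum_nA_n^{\otimes k}$. Since $A^{[k]}$ is unitary,

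$$D(A,\kappa)=|\kappa|^2+|\kappa^0|^2-2\sum_n\langle A_n^{\otimes k}\kappa,\kappa^0\rangle.\tag{5}$$

Let $c_{ijn}$ be the $(i,j)$ entry of $A_n$. For diagonal tensors, (5) reads

$$D=\sum_j\alpha_j^2+\sum_i\beta_i^2-2\sum_{i,j,n}\alpha_j\beta_i\,c_{ijn}^k .$$

By (1), the weights $c_{ijn}^2$ sum to $1$ for each fixed row $i$, and also for each fixed column $j$. Inserting them in the first two sums gives

$$\boxed{\,D=\sum_{i,j,n}c_{ijn}^2\Big[\big(\alpha_j-\beta_i\,c_{ijn}^{k-2}\big)^2+\beta_i^2\big(1-c_{ijn}^{2k-4}\big)\Big].}\tag{6}$$

Every bracket is nonnegative, since $|c_{ijn}|\le1$.

**Step 2: pick one entry in each row.** For fixed $i$, the sum over $(j,n)$ in (6) is a weighted average of brackets. Choose $(j,n)=(\pi(i),n_i)$ whose bracket $h_i$ is at most that average. Then $\sum_ih_i\le D$.

Write the chosen coefficient as $s_ix_i$, with $s_i=\pm1$ and $0\le x_i\le1$. Put $a=\alpha_{\pi(i)}$, $b=s_i^k\beta_i$ and $t=x_i^{k-2}$. Because $k\ge3$, we have $0\le t\le x_i$. Therefore

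$$h_i=(a-bt)^2+b^2(1-t^2)\ \ge\ m^2(1-x_i^2),\tag{7}$$

$$h_i=\tfrac{1+t}{2}(a-b)^2+\tfrac{1-t}{2}(a+b)^2\ \ge\ \tfrac12(a-b)^2.\tag{8}$$

If $D<m^2/2$, then (7) gives $x_i^2>1/2$ for all $i$. Each column has total weight $1$, so no two rows choose the same column. Thus $\pi$ is a permutation, and $(\pi,s_i,n_i)$ defines a relabelling $U$. By (7),

$$\|A-U\|^2=2\sum_i(1-x_i)\le2\sum_i(1-x_i^2)\le 2D/m^2 .$$

Summing (8) gives $|\alpha-\beta^U|^2\le2D$. This proves (3).

Under the hypothesis of (4), either $D\ge m^2/2$, or (3) gives $\nu\le(1+1/m)\sqrt{2D}$. In both cases (4) follows from $\mathcal L\ge\gamma D$. ∎

This completes the proof of the main theorem. The remaining sections compare it with the printed statement and prove the companion results.

## 4. The printed form of Theorem 4

The infimum printed in [V] also ranges over $P$. Read literally, it vanishes at $A=I$, $\alpha=\beta$, $P=-I$. The intended meaning is the following statement, with $\mathcal A$ the set of all Blaschke matrices.

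> **(S)** For every $\nu>0$ there is $\epsilon>0$ such that $\mathcal L(A,\alpha)\ge\epsilon$ whenever $A\in\mathcal A$ and $\|A-P\|+|\alpha-\beta^P|\ge\nu$ for every signed permutation $P$.

**Proposition 1.** *Suppose $m>0$. Let $\mathcal A$ be any family of all-pass filters, and let $\rho$ be its distance from the set of nonconstant relabellings. Then (S) holds if and only if $\rho>0$.*

*Proof.* If $\rho>0$, apply (4) with $\min\{\nu,\rho\}$ in place of $\nu$.

Conversely, replace the $k$ factors of $A^{[k]}$ by those of $U^{[k]}$ one at a time. All factors are unitary and each $z_l$ is uniform, so

$$D(A,\beta^U)^{1/2}\le k\,|\beta|\,\|A-U\|.$$

If $\rho=0$, choose $A^{(r)}\in\mathcal A$ and nonconstant relabellings $U^{(r)}$ with $\|A^{(r)}-U^{(r)}\|\to0$. By (2), $\mathcal L(A^{(r)},\beta^{U^{(r)}})\to0$. Distinct relabellings are at distance at least $\sqrt2$, so $\|A^{(r)}-P\|\ge\sqrt2-o(1)$ for every $P$. Thus (S) fails for $\nu=1$. ∎

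In particular, (S) fails for the set of all Blaschke matrices, which contains $\operatorname{diag}(z,1,\dots,1)$.

Keeping the parameters $a$ away from zero does not repair it. Put $b=2^{-r}$ and $\omega=e^{2\pi\mathrm i/r}$. Then

$$\prod_{j=1}^rg_{\omega^j/2}(z)=g_b(z^r)=-b+(1-b^2)\sum_{n\ge1}b^{n-1}z^{rn}.$$

All parameters in this product have modulus $1/2$. Its coefficients are real, and its squared distance from $z^r$ is $2b^2\to0$.

On the other hand, (S) holds for products of boundedly many factors whose parameters lie in a fixed compact set avoiding $0$ and the unit circle. That family is compact. Its members are holomorphic at $0$ and $\infty$, so it misses the closed set of nonconstant relabellings.

## 5. Fixed filters and vanishing cumulants

Now allow some $\beta_i$ to vanish. Dropping the first square in (6) gives

$$\inf_\alpha\mathcal L(A,\alpha)\ge\gamma\sum_i\beta_i^2\,\delta_i(A),\qquad \delta_i(A)=\sum_{j,n}c_{ijn}^2(1-c_{ijn}^2).\tag{9}$$

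The number $\delta_i(A)\ge0$ does not depend on $k$. It vanishes exactly when row $i$ of $A$ has the form $\pm z^ne_j'$. Two facts follow.

- If $A$ is not a relabelling, at least one $\delta_i(A)$ is positive.
- If $A$ is constant and not a signed permutation, at least two are positive. Indeed, if $d-1$ rows of an orthogonal matrix are signed coordinate vectors, so is the last.

Adding (9) over several orders proves the next result.

**Corollary 2.** *Let $\mathcal K$ be a nonempty finite set of orders $k\ge3$, with diagonal true cumulants $\beta^{(k)}$ and losses $\mathcal L_k$. Let $N$ be the number of indices $i$ with $\beta_i^{(k)}=0$ for all $k\in\mathcal K$. Then*

$$\sum_{k\in\mathcal K}\inf_\alpha\mathcal L_k(A,\alpha)>0$$

*in each of the following cases:*

1. *$N=0$ and $A$ is not a relabelling;*
2. *$N\le1$ and $A$ is constant and not a signed permutation.*

A single order gives Theorems 2 and 3 and Corollary 1 of [V]. The choice $\mathcal K=\{3,4\}$ gives its Corollary 2. Where [V] says "any nonconstant" Blaschke matrix, the nonconstant relabellings must be excluded, since their minimal loss is zero. There are no other exceptions.

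## 6. Dependent components

Let $\kappa^0$ now be any symmetric tensor. Arrange its entries as a $d\times d^{k-1}$ matrix $M$, and let $\sigma^2$ be the least eigenvalue of $MM'$. For $k=3$, the condition $\sigma>0$ is Assumption 2(3) of [V].

**Theorem B.** *For every all-pass filter $A$ and every tensor $\kappa$,*

$$D(A,\kappa)\ \ge\ \sigma^2\sum_{n\ne l}|A_n'A_l|^2.\tag{10}$$

*Proof.* Put $Q_n=A_nA_n'$. By (1), $\sum_nQ_n=I$ and each $A_n$ is a contraction. Write

$$\langle A_n^{\otimes k}\kappa,\kappa^0\rangle=\langle u_n,v_n\rangle,$$

where

$$u_n=(I\otimes I\otimes A_n^{\otimes(k-2)})\kappa,\qquad v_n=(A_n'\otimes A_n'\otimes I^{\otimes(k-2)})\kappa^0 .$$

Discarding all but one of the contractions in $u_n$ and using (1) gives $\sum_n|u_n|^2\le|\kappa|^2$.

Next, $|v_n|^2$ is the inner product of the two tensors obtained by applying $Q_n$ to the first and to the second slot of $\kappa^0$. By symmetry both have norm $|Q_nM|$, so $|v_n|^2\le|Q_nM|^2$.

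Using $2\langle u_n,v_n\rangle\le|u_n|^2+|v_n|^2$ in (5), we get

$$D\ge|M|^2-\sum_n|Q_nM|^2=\operatorname{tr}(RMM'),\qquad R=I-\sum_nQ_n^2 .$$

The matrix $R=\sum_n(Q_n-Q_n^2)$ is positive semidefinite, so $D\ge\sigma^2\operatorname{tr}R$. Finally, $R=\sum_{n\ne l}Q_nQ_l$ and $\operatorname{tr}(Q_nQ_l)=|A_n'A_l|^2$. ∎

The bound on $|v_n|$ is the Cauchy–Schwarz step used in quantum information to show that self-consistent measurements are nearly projective. See [10] for that circle of ideas.

Suppose $\sigma>0$. The right side of (10) vanishes only if the matrices $A_n$ have mutually orthogonal ranges, and then at most $d$ of them are nonzero. Hence $\inf_\kappa\mathcal L(A,\kappa)>0$ whenever $A$ has an infinite expansion.

This is Theorem 1 of [V], for the filters described in the discussion following its statement. It includes every nonconstant Blaschke matrix whose parameters $a$ are all nonzero. Such a matrix is holomorphic at $0$ and $\infty$, so it cannot be a Laurent polynomial.

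We can also list the exceptions exactly. If the ranges are orthogonal, the $Q_n$ are mutually orthogonal projections, and $A_n=Q_nK$ with $K=A(1)$ orthogonal. Then $W=\sum_nQ_n^{\otimes k}$ is an orthogonal projection, and (5) becomes

$$D=|K^{\otimes k}\kappa-W\kappa^0|^2+|\kappa^0-W\kappa^0|^2 .$$

Thus the infimum is zero precisely when $A=(\sum_nz^nQ_n)K$ has this form and $W\kappa^0=\kappa^0$. In words, $A$ only rotates the shocks and delays blocks of them that have no cross-cumulants of order $k$.

## 7. Parametric identification

Theorem 5 of [V] needs no correction for delays, because its hypotheses exclude them.

Let $\Psi_\theta=\Phi_\theta^{-1}\Theta_\theta$, where the real matrix polynomials $\Phi_\theta,\Theta_\theta$ depend continuously on $\theta$ in a compact set containing $\theta_0$. The model and Assumption 5 of [V] give:

- $\Phi_\theta$ and $\Theta_\theta$ are invertible on the unit circle;
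- $\Phi_\theta(0)=I$, and $B_\theta:=\Theta_\theta(0)$ is invertible;
- $\Psi_\theta=\Psi_{\theta_0}$ only if $\theta=\theta_0$.

Up to positive constants, the two losses are

$$\mathcal L_2(\theta)=\int_{|z|=1}\big|\Psi_\theta\Psi_\theta^*-\Psi_{\theta_0}\Psi_{\theta_0}^*\big|^2\,|dz|,\qquad 
\mathcal L_k(\theta,\alpha)=\mathbb E\,\big|\Psi_\theta^{[k]}\kappa(\alpha)-\Psi_{\theta_0}^{[k]}\kappa(\beta)\big|^2 .$$

Assumption 6 of [V] and its accompanying parameter restrictions give a closed admissible set $\mathcal C$ of pairs $(\theta,\alpha)$. They impose one of three normalizations, at $(\theta_0,\beta)$ and on $\mathcal C$.

- **(6A)** $B_\theta$ has positive diagonal. Every nontrivial reordering of its columns strictly decreases the absolute value of the diagonal product.
- **(6B)** $B_\theta$ has positive diagonal, and $\alpha$ lies in a compact set $\mathcal D$ of strictly increasing vectors. For $k=3$, no signed permutation $P\ne I$ satisfies both $\beta^P\in\mathcal D$ and positivity of the diagonal of $B_{\theta_0}P$.
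- **(6C)** If $\theta\neq\theta_0$, then $\Psi_\theta\ne\Psi_{\theta_0}P$ for every signed permutation $P$.

**Corollary 3.** *Let $k\in\{3,4\}$ and $m>0$. For every $\nu>0$, the sum $\mathcal L_2+\mathcal L_k$ is bounded away from zero on*

$$\{(\theta,\alpha)\in\mathcal C:\ |\theta-\theta_0|+|\alpha-\beta|\ge\nu\}.$$

*Proof.* The sum is continuous. It tends to infinity with $|\alpha|$, uniformly in $\theta$, because the singular values of $\Psi_\theta$ on the circle are uniformly bounded below. It therefore attains its infimum on any nonempty closed set. So it suffices to show that any zero $(\theta,\alpha)\in\mathcal C$ equals $(\theta_0,\beta)$.

Since $\mathcal L_2(\theta)=0$, the rational matrix $A=\Psi_{\theta_0}^{-1}\Psi_\theta$ is all-pass. Since $\mathcal L_k(\theta,\alpha)=0$, Theorem A gives $A=U$ and $\alpha=\beta^U$ for a relabelling $U$. The equality $A=U$ holds on the circle, hence as an identity of rational functions.

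But $A(0)=B_{\theta_0}^{-1}B_\theta$ is finite and invertible, so every delay $n_i$ is zero. Thus $U=P$ is a signed permutation, $B_\theta=B_{\theta_0}P$ and $\alpha=\beta^P$.

Under (6A), a nontrivial reordering would make each of the two diagonal products smaller than the other. Under (6B) with $k=4$, it would destroy the increasing order of $\beta$. In both cases $P$ is diagonal, and the positive diagonals force $P=I$. Conditions (6B) with $k=3$ and (6C) give $P=I$ directly. Hence $\theta=\theta_0$ and $\alpha=\beta$. ∎

## 8. Complex coefficients

Filters relating two real models have real coefficients. The definition in [V] also admits complex ones, for example a single factor with nonreal $a$. Theorem A and inequality (10) extend to them as follows.

Replace transposes by adjoints, and take the real part of the sum in (5). The proof of (10) is otherwise unchanged.

In Theorem A, the signs $s_i$ of a relabelling must now range over the $2k$th roots of unity, since all of these give zero loss. Write each coefficient as $c=s|c|e^{\mathrm i\varphi}$, with $s^{2k}=1$ and $|\varphi|\le\pi/(2k)$. Put

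$$x=|c|\cos\varphi=\operatorname{Re}(c\bar s),\qquad t=|c|^{k-2}\cos k\varphi .$$

Then $0\le t\le x\le|c|$ and $\operatorname{Re}c^k=|c|^2s^kt$. Identity (6) therefore holds with weights $|c|^2$ and brackets

$$(\alpha_j-s^k\beta_it)^2+\beta_i^2(1-t^2).$$

Step 2 applies with these values of $s$, $x$ and $t$, and gives (3) and (4) with the same constants.
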